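# Berge's conjecture on α-diperfect digraphs cannot be repaired, and the Begin–End Conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Paula Silva, Nunes da Silva and Lee disproved Berge's conjectured characterization of α-diperfect digraphs with one counterexample of each odd order at least seven. We show that there are $2^{\Theta(n^2)}$ minimal counterexamples on at most $n$ vertices. We also show that recognizing α-diperfect digraphs is $\Pi_2^p$-complete. Both results hold for acyclic triangle-free digraphs. Consequently, unless NP = coNP, no family of forbidden induced subdigraphs with membership in NP characterizes α-diperfection. Finally, we disprove the Begin–End Conjecture of Sambinelli, Nunes da Silva and Lee with a digraph on eight vertices.

## 1. Introduction

Digraphs are finite and loopless, and may contain digons (directed 2-cycles). Stable sets, degrees, girth and triangles refer to the underlying simple graph $U(D)$. A *path partition* is a partition of the vertex set into directed paths. It is *orthogonal* to a set $S$ if every path contains exactly one vertex of $S$.

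A digraph is *α-diperfect* if, for every induced subdigraph $H$ and every maximum stable set $S$ of $H$, some path partition of $H$ is orthogonal to $S$. It is *BE-diperfect* if the partition can always be chosen so that each path also begins or ends in $S$. An *obstruction* is a digraph that is not α-diperfect but whose proper induced subdigraphs all are.

Suppose that $U(C)$ is a cycle $v_0v_1\dots v_{2k}v_0$.

- $C$ is an *anti-directed odd cycle* if $k\ge2$ and each of $v_0,v_1,v_2,v_3,v_5,\dots,v_{2k-1}$ is a source or a sink of $C$.
- $C$ is a *blocking odd cycle* if $k\geq 1$ and each of $v_0,v_1$ is a source or a sink of $C$.

Berge [1] conjectured that a digraph is α-diperfect if and only if it has no induced anti-directed odd cycle. The *Begin–End Conjecture* [6] asserts that a digraph is BE-diperfect if and only if it has no induced blocking odd cycle.

### Previous results

De Paula Silva, Nunes da Silva and Lee [2] disproved Berge's conjecture with acyclic orientations $\vec D_{2k+1}$ of $\overline{C_{2k+1}}$, for $k\ge3$. They asked whether these digraphs and the anti-directed odd cycles are the only obstructions. They later proved the Begin–End Conjecture for stability number two [3]. Acyclic α-diperfect digraphs of stability number two are studied in [4].

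Both conjectures hold when the underlying graph is perfect [1, 6], and for several other classes [6, 7, 8]. We use one of these results, only to prove minimality in Theorems 3 and 4.

**Theorem A** (Sambinelli, Nunes da Silva and Lee [6]). *Both conjectures hold for digraphs whose underlying graph is series-parallel, that is, contains no subdivision of $K_4$.*

The 2026 paper [5] describes a forbidden induced subdigraph characterization as the ultimate goal of the subject, and remarks that the known obstructions show no evident pattern. I know of no earlier hardness result for α-diperfection and no earlier counterexample to the Begin–End Conjecture.

### New results

**Theorem 1.** *Deciding whether a digraph is α-diperfect is $\Pi_2^p$-complete, even for acyclic triangle-free digraphs.*

*Consequently, unless NP = coNP, there is no family $\mathcal F$ with membership in NP such that an acyclic triangle-free digraph is α-diperfect exactly when it has no induced subdigraph in $\mathcal F$.*

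This rules out any characterization like the Strong Perfect Graph Theorem, unless NP = coNP. The next theorem strengthens the disproof in [2] without any complexity assumption. The order $n^2$ of its exponent is best possible.

**Theorem 2.** *There are $2^{\Theta(n^2)}$ pairwise non-isomorphic acyclic triangle-free obstructions with at most $n$ vertices. Every bipartite graph is an induced subgraph of the underlying graph of such an obstruction, for $n$ large enough.*

Only $2^{O(n)}$ of these obstructions are oriented cycles. All the others are counterexamples to Berge's conjecture and, being triangle-free, also answer the question of [2] in the negative. There are very sparse examples too.

**Theorem 3.** *For every $\ell\ge2$ there is an acyclic obstruction with $6\ell+4$ vertices and girth $2\ell+3$ whose underlying graph is a subdivision of $K_4$.*

**Theorem 4.** *The Begin–End Conjecture is false. It has a counterexample with eight vertices and stability number three. It has minimal counterexamples of every stability number at least three, and minimal counterexamples of arbitrarily large girth.*

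The digraphs in Theorems 3 and 4 are planar, with maximum degree three and treewidth three. The treewidth is least possible by Theorem A. Stability number three in Theorem 4 is least possible by [3, 6].

We use Hall's theorem and the following observation of Poljak [9].

> **(P)** Subdividing an edge of a graph twice increases the stability number by exactly one.

Sections 2–4 prove Theorems 1 and 2. Section 5 proves Theorems 3 and 4 and can be read independently.

## 2. Reduction to a matching condition

A *template* $(B,G)$ consists of

- a digraph $B$ on a disjoint union $R\cup X$, in which every arc has one end in $R$ and one end in $X$, and
- a graph $G$ on $X$.

Put $\Gamma=U(B)\cup G$. For $I\subseteq X$, let $N(I)\subseteq R$ denote its neighbourhood in $U(B)$.

The digraph $D(B,G)$ is obtained from $B$ by adding, for every edge $xy$ of $G$, a *link*
$$
x=w_0\to w_1\leftarrow w_2\leftarrow w_3\to w_4\leftarrow w_5\to w_6\leftarrow w_7\leftarrow w_8\to w_9=y
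$$
with eight new *inner* vertices. Either end of the edge may play the role of $x$.

A *pair* is $(R',Y)$ with $R'\subseteq R$ and $Y\subseteq X$.

- It is *coverable* if $B[R'\cup Y]$ has a path partition orthogonal to $R'$.
- It is *augmentable* if $\Gamma[R'\cup Y]$ has a stable set larger than $R'$. Equivalently, some $G$-stable set $I\subseteq Y$ satisfies $|N(I)\cap R'|<|I|$.

Each $r\in R$ has two *ports*: its set $r^-$ of in-neighbours and its set $r^+$ of out-neighbours. Since $X$ is stable in $B$, a pair is coverable exactly when the vertices of $Y$ can be assigned to distinct ports of vertices of $R'$, each to a port containing it.

**Lemma 5.** *$D(B,G)$ is α-diperfect if and only if every pair is coverable or augmentable.*

**Proof.** *Necessity.* Suppose that $D(B,G)$ is α-diperfect and that $(R',Y)$ is not augmentable. Let $H$ be induced by $R'\cup Y$ and the links of the $m$ edges of $G[Y]$. By (P), $\alpha(H)=|R'|+4m$. So $R'$, together with $w_1,w_3,w_6,w_8$ from each link, is a maximum stable set $S$ of $H$.

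Take a path partition orthogonal to $S$ and consider one link. Both neighbours of $w_4$ are sources, so the path containing $w_4$ is $w_3w_4$. Both neighbours of $w_5$ are sinks, so the path containing $w_5$ is $w_5w_6$. As $w_1$ is a sink and $w_8$ is a source, the paths containing $w_2$ and $w_7$ are then $w_2w_1$ and $w_8w_7$. Removing these paths for every link shows that $(R',Y)$ is coverable.

*Sufficiency.* Suppose that every pair is coverable or augmentable, but that $D(B,G)$ contains an induced obstruction $H$. Let $S$ be a maximum stable set of $H$ with no orthogonal path partition. Call a set of vertices *good* if it can be partitioned into directed paths, each containing exactly one vertex of $S$. By the minimality of $H$:

> $(*)$ There is no proper subset $W\subset V(H)$ such that $S\cap W$ is a maximum stable set of $H[W]$ and $V(H)\setminus W$ is good.

In particular, $H$ has no isolated vertex. If a vertex $v$ has exactly one neighbour $v'$, then $S$ contains exactly one of $v,v'$, and $\alpha(H-v-v')=\alpha(H)-1$. This also contradicts $(*)$.

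So $H$ has minimum degree at least two. Hence every link either lies in $H$, including its ends, or has no inner vertex in $H$. Put $R'=R\cap V(H)$ and $Y=X\cap V(H)$.

On each link of $H$, the set $S$ has as many inner vertices as possible, given which ends it contains. This gives three facts.

1. If at most one end is in $S$, then $S$ contains one vertex from each of $\{w_1,w_2\},\dots,\{w_7,w_8\}$. So the set of inner vertices is good.
2. If exactly one end is in $S$, then the inner vertices together with the other end also form a good set. Indeed, if $w_0\in S$, then $w_2,w_4,w_6,w_8\in S$, and we use the paths $w_3w_2w_1$, $w_5w_4$, $w_7w_6$, $w_8w_9$. If $w_9\in S$, then $w_1,w_3,w_5,w_7\in S$, and we use $w_0w_1$, $w_3w_2$, $w_5w_4$, $w_8w_7w_6$.
3. If both ends are in $S$, then $S$ contains one vertex from each of $\{w_2,w_3\},\{w_4,w_5\},\{w_6,w_7\}$. The paths $w_3w_2w_1$, $w_5w_4$, $w_8w_7w_6$ show that the set of inner vertices is good.

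Suppose first that $S\cap Y=\emptyset$. Then $R'\subseteq S$ and $|S|=|R'|+4m$, where $m$ is the number of links of $H$. By (P), $\alpha(H)\ge\alpha(\Gamma[R'\cup Y])+4m$. Thus $(R',Y)$ is not augmentable, so it is coverable. Together with fact 1, this makes $V(H)$ good, a contradiction.

So $Y_1=S\cap Y$ is nonempty. Let $Y_2$ consist of the vertices of $Y\setminus S$ joined to $Y_1$ by a link of $H$, and let $Y_3=Y\setminus(Y_1\cup Y_2)$. Let $W$ consist of $Y_3$, $R'\cap S$, and the inner vertices of the links of $H$ with both ends in $Y_3$. This is a proper subset of $V(H)$. We show that it contradicts $(*)$.

The set $R'\setminus S$ can be matched into $Y_1$. Otherwise, by Hall's theorem, some subset of it would have fewer neighbours in $S$ than elements, and exchanging the two would enlarge $S$. Use the matching arcs as paths, and the unmatched vertices of $Y_1$ as trivial paths. For each $y\in Y_2$, apply fact 2 to one link joining $y$ to $Y_1$. Apply fact 1 or 3 to every other link of $H$ whose inner vertices lie outside $W$. This shows that $V(H)\setminus W$ is good.

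No link of $H$ joins $Y_3$ to $Y_1$. On each link joining $Y_3$ to $Y_2$, rechoose the four inner vertices of $S$ so as to avoid the neighbour of the end in $Y_3$. This turns $S\setminus W$ into a stable set of the same size that is disjoint from $W$ and has no neighbour in $W$. Hence $S\cap W$ is a maximum stable set of $H[W]$, contradicting $(*)$. ∎

## 3. Selector systems

A *fork* is the template with $X=\{x_0,\dots,x_4\}$ and $R=\{r,q\}$ whose arcs are
$$
\{x_0,x_1\}\to r\to\{x_2,x_3\},\qquad \{x_1,x_2\}\to q\to\{x_3,x_4\},
$$
and whose $G$-edges are $x_0x_3$, $x_1x_3$ and $x_1x_4$. Its *base* is $x_2$ and its *tips* are $x_0,x_4$. Its four ports $r^-,q^-,r^+,q^+$ are, in this order, the edges of the path $x_0x_1x_2x_3x_4$.

The six non-base vertices are covered by the two triangles $rx_0x_3$ and $qx_1x_4$ of $\Gamma$. The base is adjacent to $r$ and $q$, and $x_1x_3$ is an edge. Therefore:

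> **(F)** A stable set of $\Gamma$ contains at most two non-base vertices of a fork. If it contains two of them and also the base, then it contains a tip.

A *selector* is either one fork, or two forks in which the base of the second is identified with a tip of the first. Its *base* is the base of the first fork. Its *leaves* are the tips that are not bases. So it has two or three leaves.

A *system* is a template built as follows.

- Start with a bipartite graph $C$, the *core*, with parts $R_0\subseteq R$ and $X_0\subseteq X$. Direct its edges from $R_0$ to $X_0$.
- Attach selectors whose bases lie in $X_0$. Apart from their bases, which may coincide, they are disjoint from the core and from one another.
- Add further edges to $G$, called *conflicts*. Each joins a leaf of a selector either to a leaf of another selector, or to a vertex of $X_0$ other than its own base.

For a system, $D(B,G)$ is triangle-free, because $U(B)$ is bipartite and links have length nine. It is also acyclic. Indeed, there are no digons, every link has an inner sink, every cycle of $U(B)$ lies in the core or in one fork, and the core and the forks are acyclic.

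A set $Z\subseteq X_0$ is *critical* if, for some $Q\subseteq R_0$, it is inclusion-minimal subject to $|N(Z)\cap Q|<|Z|$. It is *solvable* if one can choose a leaf from each selector based in $Z$ so that no conflict has both ends among $Z$ and the chosen leaves.

**Lemma 6.** *The digraph $D(B,G)$ of a system is α-diperfect if and only if every critical set is solvable.*

**Proof.** *Necessity.* Suppose that $D(B,G)$ is α-diperfect, and let $Z$ be critical with respect to $Q$. We may assume $Q\subseteq N(Z)$. Minimality then gives $|Q|=|Z|-1$.

Let $(R',Y)$ consist of $Q$, $Z$ and all selectors based in $Z$. Let $f$ be the number of forks in these selectors. Then $|R'|=|Q|+2f$ and $|Y|=|Z|+4f$. The vertices of $R'$ have only $|Q|+4f$ nonempty ports, so the pair is not coverable. By Lemma 5, $\Gamma[R'\cup Y]$ has a stable set $J$ with $|J|\ge |Z|+2f$.

If $Z'=J\cap Z$ were a proper subset of $Z$, minimality would give
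$$
|J\cap(Z\cup Q)|\le |Z'|+|Q|-|N(Z')\cap Q|\le |Q|.
$$
By (F) we would have $|J|\le|Q|+2f$, which is false. Thus $Z\subseteq J$ and $J\cap Q=\emptyset$. It follows that $J$ contains two non-base vertices of each of the $f$ forks. Applying (F) once or twice shows that $J$ contains a leaf of every selector based in $Z$. Since $J$ is stable, $Z$ is solvable.

*Sufficiency.* Suppose that every critical set is solvable. Fix a pair $(R',Y)$ that is not augmentable. By Lemma 5, it suffices to show that it is coverable.

The ports of a selector $\Sigma$ are the edges of a tree $T_\Sigma$ on $X\cap V(\Sigma)$. Put $R_\Sigma=R'\cap V(\Sigma)$. Let $F_\Sigma$ be the spanning forest of $T_\Sigma$ whose edges are the ports of vertices in $R_\Sigma$.

**Claim.** *Let $\Sigma$ have base $t$, let $\lambda$ be a leaf of $\Sigma$, and let $K$ be a component of $F_\Sigma$. Then $K$ contains a $G$-stable set $I$ with $|N(I)\cap R_\Sigma|\le|I|-1$. If $t\in K$, then $I$ can be chosen to contain $t$ and no leaf other than possibly $\lambda$.*

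*Proof of the claim.* Call a fork *full* if both its $R$-vertices lie in $R'$. In each full fork, delete from $F_\Sigma$ one of the edges $x_1x_2$, $x_2x_3$, choosing one that is not on the $t$–$\lambda$ path of $T_\Sigma$. Let $z$ be the vertex of $K$ closest to $t$ in $T_\Sigma$. Let $I$ be the vertex set of the component containing $z$ after the deletions.

If a full fork meets $I$, then its five $X$-vertices lie in $K$, and the tree path from $z$ to each of them passes through the fork's base. So $I$ meets this fork in $\{x_0,x_1,x_2\}$ or in $\{x_2,x_3,x_4\}$. A fork that is not full meets $I$ in at most one vertex or in two consecutive vertices. No conflict has both ends in $\Sigma$. Hence $I$ is $G$-stable.

Every vertex of $R_\Sigma$ with a neighbour in $I$ has a port contained in $I$. For a full fork this follows from the description just given. For any other fork it holds because none of its edges was deleted. The tree $T_\Sigma[I]$ has $|I|-1$ edges, so $|N(I)\cap R_\Sigma|\le|I|-1$.

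If $t\in K$, then $z=t$. Suppose that $I$ contains a leaf $\lambda'\ne\lambda$. The paths from $t$ to $\lambda$ and to $\lambda'$ separate at the base of some fork. The second path continues along two consecutive edges of that fork, so the fork is full. But then the first of these two edges was deleted, a contradiction. This proves the claim.

Let $\Sigma$ have base $t$. Every component of $F_\Sigma$ not containing $t$ has a vertex outside $Y$, since otherwise the claim would make $(R',Y)$ augmentable. In a tree, all vertices except any prescribed one can be assigned to distinct incident edges. Hence the vertices of $(Y\cap V(\Sigma))\setminus\{t\}$ can be assigned to distinct ports of $R_\Sigma$.

Say that $\Sigma$ *absorbs* $t$ if the component of $F_\Sigma$ containing $t$ also has a vertex outside $Y$. In that case all of $Y\cap V(\Sigma)$ can be assigned to distinct ports of $R_\Sigma$.

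Let $Y_0$ be the set of vertices of $Y\cap X_0$ absorbed by no selector, and put $Q=R'\cap R_0$. If $Y_0$ can be matched into $Q$, then $(R',Y)$ is coverable, as required.

Otherwise, Hall's theorem gives a minimal $Z\subseteq Y_0$ with $|N(Z)\cap Q|<|Z|$. This set is critical, hence solvable. Fix a solution. For each selector $\Sigma$ based in $Z$, the component of $F_\Sigma$ containing the base lies in $Y$. Apply the claim to this component and the chosen leaf, obtaining a set $I_\Sigma$. Then $I=Z\cup\bigcup_\Sigma I_\Sigma$ is a $G$-stable subset of $Y$, and
$$
|N(I)\cap R'|\le (|Z|-1)+\sum_\Sigma(|I_\Sigma|-1)=|I|-1 .
$$
So $(R',Y)$ is augmentable, a contradiction. ∎

## 4. Complexity and the number of obstructions

### Proof of Theorem 1

A digraph is α-diperfect if and only if, for every induced subdigraph $H$ and every stable set $S$ of $H$, there exists either a larger stable set of $H$ or a path partition of $H$ orthogonal to $S$. So the problem is in $\Pi_2^p$.

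For hardness we use the following $\Pi_2^p$-complete problem [10, 11]: given a 3-CNF formula $\varphi$, decide whether
$$
\forall u_1\dots u_p\ \exists v_1\dots v_k\ \varphi \tag{1}
$$
is true. We may assume that each clause has exactly three literal occurrences, possibly repeated, and contains no complementary pair.

Build a system as follows. The conflicts follow Karp's classical reduction from satisfiability to the clique problem.

- The core has $X_0=\{t,u_1,\bar u_1,\dots,u_p,\bar u_p\}$ and $R_0=\{r_1,\dots,r_p\}$. The neighbours of $r_i$ are $t,u_i,\bar u_i$.
- For each clause, attach a three-leaf selector with base $t$. Label its leaves by the literals of the clause.
- Join each leaf by a conflict to every leaf and every core vertex that carries the complementary literal.

The resulting digraph is acyclic and triangle-free, and it can be constructed in polynomial time.

For an assignment $\sigma$ of the universal variables, let $Z_\sigma$ consist of $t$ and the $p$ literals made true by $\sigma$. This set has $p+1$ elements and $p$ neighbours in $R_0$. Each proper subset has at least as many neighbours in $R_0$ as elements. So $Z_\sigma$ is critical. It is solvable exactly when $\sigma$ extends to a satisfying assignment of $\varphi$. Thus (1) is true if every critical set is solvable.

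Conversely, suppose that (1) is true, and let $Z$ be critical. If $t\notin Z$, then no selector is based in $Z$, and $Z$ is trivially solvable. If $t\in Z$, then by minimality $Z$ does not contain both $u_i$ and $\bar u_i$, because these two vertices together have only one neighbour in $R_0$. So $Z\subseteq Z_\sigma$ for some $\sigma$, and a solution for $Z_\sigma$ also solves $Z$.

By Lemma 6, the digraph is α-diperfect if and only if (1) is true.

Finally, suppose that a family $\mathcal F$ as in the theorem exists. Failure of α-diperfection for an acyclic triangle-free digraph is then certified by an induced copy of a member of $\mathcal F$, together with its membership certificate. Hence $\mathrm{NP}\subseteq\Pi_2^p\subseteq\mathrm{coNP}$, and so NP = coNP. ∎

### Proof of Theorem 2

Fix $m\ge1$. Let $C$ be any bipartite graph with parts $X_0=\{t_0,\dots,t_{m+1}\}$ and $R_0=\{r_0,\dots,r_m\}$. For $1\le i\le m$, attach a fork with base $t_i$ and leaves $a_i,b_i$. Add the conflicts
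$$
t_0a_1,\quad b_1a_2,\quad\dots,\quad b_{m-1}a_m,\quad b_mt_{m+1}.
$$
Let $D_C$ be the digraph of this system. It has $(2m+3)+6m+8(4m+1)=40m+11$ vertices.

The set $X_0$ is not solvable: the choices $b_1,\dots,b_m$ are forced in turn, and $b_m$ conflicts with $t_{m+1}$. Every proper subset of $X_0$ is solvable: if it omits $t_j$, choose $b_i$ for $i<j$ and $a_i$ for $i>j$. By Lemma 6,
$$
D_C\text{ is α-diperfect}\iff X_0\text{ is not critical}. \tag{2}
$$

Call $C$ *admissible* if it contains the path $t_0r_0t_1r_1\dots r_mt_{m+1}$. There are $2^{m(m+1)}$ admissible labelled cores.

Let $C$ be admissible. Every proper subset of $X_0$ can be matched into $R_0$ along the path, while $|R_0|<|X_0|$. So $X_0$ is critical, and $D_C$ contains an induced obstruction $O_C$. This obstruction is acyclic and triangle-free.

We claim that $O_C$ contains every core vertex $v$. Let $C'$ be obtained from $C$ by deleting all edges at $v$. Then $X_0$ is not critical for $C'$:

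- if $v\in X_0$, the proper subset $\{v\}$ has no neighbour in $R_0$;
- if $v\in R_0$, any $m+1$ vertices of $X_0$ have at most $m$ neighbours in $R_0$.

By (2), $D_{C'}$ is α-diperfect, and hence so is $D_C-v=D_{C'}-v$. This proves the claim. In particular, $C$ is an induced subgraph of $U(O_C)$.

Given large $n$, take $m=\lfloor (n-11)/40\rfloor$. A graph with at most $n$ vertices contains induced copies of at most $n^{2m+3}$ labelled cores. So the number of isomorphism classes among the $O_C$ is at least
$$
\frac{2^{m(m+1)}}{n^{2m+3}}=2^{\,n^2/1600-O(n\log n)} .
$$
The total number of digraphs on at most $n$ vertices is $2^{O(n^2)}$, which gives the upper bound.

Finally, take any bipartite graph whose parts have size at most $k$, and put $m=2k$. Place one part in $\{r_0,\dots,r_{k-1}\}$ and the other in $\{t_{k+1},\dots,t_{2k}\}$. The required path has no edge between these two sets. So the graph is an induced subgraph of an admissible core $C$, and hence of $U(O_C)$. ∎

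## 5. Subdivisions of $K_4$

Deleting any vertex from a subdivision of $K_4$ leaves a series-parallel graph. By Theorem A, a counterexample to either conjecture whose underlying graph is a subdivision of $K_4$ is therefore minimal.

### Proof of Theorem 3

For each $i\in\mathbb Z_3$, take a path $Q_i=z^i_0z^i_1\dots z^i_{2\ell}$, and write $x_i=z^i_0$ and $y_i=z^i_{2\ell}$. Orient it so that $z^i_1,z^i_3,\dots,z^i_{2\ell-3}$ are sources and $z^i_{2\ell-1}$ is a sink. Add a vertex $s$ and the arcs $y_i\to x_{i+1}$ and $x_i\to s$.

The underlying graph is the $K_4$ on $s,x_0,x_1,x_2$ with each edge $x_ix_{i+1}$ subdivided $2\ell$ times. It has $6\ell+4$ vertices and girth $2\ell+3$. Every cycle contains a sink, so the digraph is acyclic. By (P),
$$
S=\{s\}\cup\{z^i_j: i\in\mathbb Z_3,\ j\text{ odd}\}
$$
is a maximum stable set. It has $3\ell+1$ vertices.

Every vertex of $S$ is a source or a sink, so it is an end of any directed path containing it. The only arcs with no end in $S$ are the arcs $y_i\to x_{i+1}$. Here $y_i$ is a source, and the only out-neighbour of $x_{i+1}$ is $s$. So in an orthogonal partition, a path with more than one vertex outside $S$ has the form $y_ix_{i+1}s$. There is at most one such path. The partition therefore covers at most $3\ell+2$ of the $3\ell+3$ vertices outside $S$, which is impossible. So the digraph is not α-diperfect.

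It remains to exclude anti-directed odd cycles. Call a vertex of an oriented cycle *transit* if it is neither a source nor a sink of that cycle. By definition, the transit vertices of an anti-directed odd cycle cut it into segments of which exactly one has odd length, and that length is at least five.

Our digraph has exactly four odd cycles, corresponding to the triangles of $K_4$.

- The cycle avoiding $s$ has the three transit vertices $z^i_{2\ell-2}$. All three segments have odd length $2\ell+1$.
- The cycle through $s$ and $Q_i$ has transit vertices $x_i$, $z^i_{2\ell-2}$ and $x_{i+1}$. Its segments have lengths $2\ell-2$, $3$ and $2$.

None of these is anti-directed. By Theorem A, the digraph is an obstruction. ∎

### Proof of Theorem 4

The eight-vertex counterexample has the arcs
$$
s\to b,\quad b\leftrightarrow c,\quad c\to s,\quad u\to c,\quad b\to a,\quad s\to v\to p\to a,\quad u\to q\to a,
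$$
and the relevant maximum stable set is $\{s,p,q\}$. We verify a family that contains it.

Take vertices $s,a,b,c,u$ and the four arcs $uc$, $cb$, $bc$, $ba$. Add four directed paths with new, pairwise disjoint interiors:

- $P_1$ from $c$ to $s$, of odd length;
- $P_2$ from $s$ to $b$, of odd length;
- $P_3$ from $s$ to $a$, of odd length at least three;
- $P_4$ from $u$ to $a$, of even length at least two.

Call the result $E$ and let $n$ be its order. The lengths $1,1,3,2$ give the digraph displayed above.

*There is no induced blocking odd cycle.* Such a cycle contains an arc $xy$ where $x$ is a source and $y$ is a sink of the cycle. So $x$ has two outgoing arcs that lie in no digon, and $y$ has two incoming arcs that lie in no digon. In $E$ this forces $x\in\{s,u\}$ and $y=a$. But neither $sa$ nor $ua$ is an arc.

*A maximum stable set.* The graph $U(E)$ is a subdivision of the $K_4$ on $s,a,b,c$ in which all six paths have odd length. By (P), $\alpha(E)=(n-2)/2$.

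Let $S$ consist of the vertices at even distance from $s$ along $P_1$, $P_2$ and $P_3$, including $s$, and the vertices at odd distance from $u$ along $P_4$. This set is stable and has size $(n-2)/2$. The digraph $E-S$ has $|S|+2$ vertices, and its only arcs are $uc,cb,bc,ba$.

*There is no Begin–End partition.* Suppose that $\mathcal P$ is a path partition orthogonal to $S$ in which every path has an end in $S$. Deleting $S$ leaves a partition of $E-S$ into at most $|S|$ paths. So $\mathcal P$ uses at least two of the arcs $uc,cb,bc,ba$.

A path partition that uses $bc$ can use none of the other three. So $bc$ is not used.

If $cb$ is used, then one of the paths left in $E-S$ is $ucb$, $cba$ or $ucba$. But neither $u$ nor $c$ has an in-neighbour in $S$, and neither $b$ nor $a$ has an out-neighbour in $S$. So $cb$ is not used either.

Thus exactly $uc$ and $ba$ are used. Let $c^+$ be the successor of $c$ on $P_1$, and let $b^-$ be the predecessor of $b$ on $P_2$. Both lie in $S$. Since $u$ is a source and $a$ is a sink, $\mathcal P$ contains the paths $u\,c\,c^+$ and $b^-b\,a$.

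In the eight-vertex digraph, $c^+=b^-=s$, which is already a contradiction. In general we must have $c^+\ne b^-$. Let $M$ be the set of vertices strictly between $c^+$ and $b^-$ on the path $P_1P_2$. Then $|M\setminus S|=|M\cap S|+1$. Every vertex of $M\setminus S$ has all its neighbours in $(M\cap S)\cup\{c^+,b^-\}$, and $c^+,b^-$ are already used. So each vertex of $M\setminus S$ forms a two-vertex path of $\mathcal P$ with its own vertex of $M\cap S$. This is impossible.

Hence $E$ is a counterexample to the Begin–End Conjecture, and it is minimal by Theorem A. Lengthening $P_3$ gives every stability number at least three. Lengthening all four paths gives arbitrarily large girth. ∎

The digraphs $E$ contain exactly one digon. We do not settle whether the Begin–End Conjecture holds for digraphs without digons.

## References

1. C. Berge, Diperfect graphs, *Combinatorica* 2 (1982), 213–222.
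2. C. A. de Paula Silva, C. Nunes da Silva and O. Lee, A family of counterexamples for a conjecture of Berge on α-diperfect digraphs, arXiv:2207.08007.
3. C. A. de Paula Silva, C. Nunes da Silva and O. Lee, BE-diperfect digraphs with stability number two, *Electron. J. Combin.* 31(2) (2024), P2.43.
4. C. A. de Paula Silva et al., Acyclic α-diperfect digraphs with stability number two, 2025; as cited in [5].
5. C. A. de Paula Silva, C. Nunes da Silva and O. Lee, Orthogonality between acyclic subdigraphs and paths in digraphs, arXiv:2603.17115.
6. M. Sambinelli, C. Nunes da Silva and O. Lee, α-Diperfect digraphs, *Discrete Math.* 345 (2022), 112759; preprint titled *Perfect digraphs*, arXiv:1904.02799.
7. L. I. B. Freitas and O. Lee, Some results on Berge's conjecture and Begin–End conjecture, *Graphs Combin.* 38 (2022); arXiv:2111.12168.
8. L. I. B. Freitas and O. Lee, 3-anti-circulant digraphs are α-diperfect and BE-diperfect, arXiv:2203.05024.
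9. S. Poljak, A note on stable sets and colorings of graphs, *Comment. Math. Univ. Carolinae* 15 (1974), 307–309.
10. L. J. Stockmeyer, The polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 1–22.
11. C. Wrathall, Complete sets and the polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 23–33.
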